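\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,natbib}
\usepackage[margin=2.2cm]{geometry}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\PP}{\mathrm{P}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\agg}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ii}{\mathrm{i}}

\title{Sharp conditions for the consistency of covariance-free Kriging aggregation methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Products of experts and Bayesian committee machines combine Kriging sub-models using only their conditional variances. Bachoc, Durrande, Rulli\`ere and Chevalier proved that these methods can be inconsistent. Their proof uses the no-empty-ball property and strongly non-uniform designs, and it leaves open the case of grids and uniform random points. This article settles that case. For $n$ uniformly dense points split into $p$ spatial clusters, it determines exactly which sequences $p=o(n)$ give consistency, in every dimension $d$ and for every Mat\'ern smoothness $\nu$, with or without measurement errors. For example, with exact observations and $2\nu<d$, the product of experts is consistent if and only if $p=o(n^{2\nu/d})$. Matching upper and lower bounds on the mean square error are obtained, as well as the threshold for arbitrary partitions. The no-empty-ball assumption is also removed. For $d\ge2$, inconsistency occurs at almost every point, for suitable designs, with every continuous strictly positive definite covariance function. For $d=1$, a necessary and sufficient condition is given, which the Gaussian covariance function does not satisfy.
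\end{abstract}

\section{Introduction}

Kriging predicts a Gaussian random field from finitely many observed values. It is a standard tool in spatial statistics and machine learning \citep{stein,rasmussen}.

Throughout, $Y$ is a centered Gaussian process on a compact set $D\subset\R^d$, and its covariance function $k$ is continuous and strictly positive definite. The design $X$ consists of $n$ distinct points of $D$. The data are $Y(X)+\xi_X$, where the errors are independent $\mathcal N(0,\eta)$ variables, independent of $Y$. The variance $\eta\ge0$ is fixed, and $\eta=0$ corresponds to exact observations. Given the data on a finite set $S$, the conditional mean and variance of $Y(x)$ are
\begin{equation}
\left\{\begin{aligned}
M_S(x)&=k(x,S)\,(k(S,S)+\eta I)^{-1}(Y(S)+\xi_S),\\
v_S(x)&=k(x,x)-k(x,S)\,(k(S,S)+\eta I)^{-1}k(S,x).
\end{aligned}\right.
\end{equation}

The full predictor $M_X$ costs $O(n^3)$ operations. Aggregation methods reduce this cost by splitting $X$ into groups $X_1,\dots,X_p$ and combining the sub-models $M_{X_i}$. The product of experts (POE, \citealp{hinton}), its generalized version (GPOE, \citealp{cao}), the Bayesian committee machine (BCM, \citealp{tresp}) and its robust version (RBCM, \citealp{deisenroth}) compute their weights from the variances $v_{X_i}$. They are called \emph{the four methods} below. Nested Kriging \citep{rulliere} uses the best linear combination of the sub-models, which requires their covariances.

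The closest earlier work is \citet{bachoc}. Their Proposition~1 concerns positive covariance functions with the no-empty-ball (NEB) property of \citet{vazquez}: the Kriging variance at $x$ tends to zero along a sequence of observation points only if $x$ is adherent to it. For a class of rules containing the four methods, they construct dense designs and partitions, with $p\to\infty$ and $p/n\to0$, whose integrated mean square error stays away from zero. These designs put almost all their points in one small region. The authors point out that their proof covers neither grids nor uniform random points, and that the NEB property excludes the Gaussian covariance function.

Later work has addressed related questions. \citet{liu} include the noise variance in the sub-model variances. They show that the aggregated predictive variances are then inconsistent under clustering, and they study the means under random allocation. \citet{szabo19} analyze products of experts in a white noise model, where all experts see the whole domain. \citet{szabo23} obtain optimal rates when spatially local posteriors are glued together, and examine inverse-variance weights numerically. \citet{cohen} document the damage caused by many weak experts. To our knowledge, no threshold for the consistency of the four predictors on clustered uniform designs was known.

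This article strengthens Proposition~1 of \citet{bachoc} in two ways. The main one concerns the design. Proposition~\ref{prop:threshold} shows that the four methods can fail on grids and on uniform random points, with ordinary clusters, and identifies the critical number of sub-models. Proposition~\ref{prop:rate} gives the order of the error. The second concerns the covariance function: the NEB and positivity assumptions are removed for $d\ge2$ (Proposition~\ref{prop:dim2}) and replaced by a necessary and sufficient condition for $d=1$ (Proposition~\ref{prop:dim1}).

Section~\ref{sec:criterion} defines the methods and gives a consistency criterion. Section~\ref{sec:neb} treats general covariance functions, Sect.~\ref{sec:uniform} uniform designs and Sect.~\ref{sec:groups} arbitrary partitions. Section~\ref{sec:conclusion} concludes. The longer proofs are in the appendix.

\section{Covariance-free aggregation and a consistency criterion}\label{sec:criterion}

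Fix a prediction point $x$ and write $M_i=M_{X_i}(x)$, $v_i=v_{X_i}(x)$ and $\sigma^2=k(x,x)$. A covariance-free rule and its error are
\[
M_\agg=\sum_{i=1}^p\alpha_i(v_1,\dots,v_p,\sigma^2)M_i,\qquad R=R_n(x)=\E\big[(Y(x)-M_\agg)^2\big].
\]
The class studied by \citet{bachoc} is defined by
\begin{equation}\label{eq:class}
|\alpha_i|\le a(v_i,\sigma^2)\Big/\sum_{l=1}^p b(v_l,\sigma^2),
\end{equation}
where $a,b$ are continuous and non-negative on $\{0<v\le\sigma^2\}$, and positive for $v<\sigma^2$. The absolute value is implicit in their proof.

The weights of the four methods are unchanged when the data are rescaled, so let $\sigma^2=1$ in the rest of this section. Put $\beta(v)=1$ for POE and BCM, $\beta(v)=\frac12\log(1/v)$ for GPOE and RBCM, and $\beta_i=\beta(v_i)$. Then
\[
\alpha_i=\frac{\beta_i}{v_iQ},\qquad
Q=\begin{cases}\Sigma_1&\text{for POE and GPOE},\\ 1+\Sigma_1-\Sigma_0&\text{for BCM and RBCM},\end{cases}
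\qquad\text{where}\quad\Sigma_\theta=\sum_i\beta_iv_i^{-\theta}.
\]
These weights satisfy \eqref{eq:class} with $a=\beta(v)/v$ and $b=\beta(v)(1/v-1)$. Let
\[
\bar v=\Sigma_0/\Sigma_1
\]
be the weighted harmonic mean of the variances. If some $v_i$ is zero, set $M_\agg=M_i$ and $\bar v=0$. If all $\beta_i$ are zero, set $M_\agg=0$ and $\bar v=1$.

\begin{proposition}[Harmonic mean criterion]\label{prop:criterion}
For any design, any partition and any $\eta\ge0$:
\begin{itemize}
\item[(i)] POE and GPOE satisfy $\bar v^2\le R\le\bar v$. They are therefore consistent at $x$ if and only if $\bar v\to0$.
\item[(ii)] BCM and RBCM satisfy $R\le\bar v/(1-\bar v)$ whenever $\bar v\le e^{-2}$.
\item[(iii)] For $0<t<1$, $\bar v\le t+p\beta(t)/\Sigma_1$. Hence each of the four methods is consistent if $\Sigma_1/p\to\infty$.
\end{itemize}
\end{proposition}

\begin{proof}
The residual $Y(x)-M_i$ has variance $v_i$, and its covariance with $Y(x)$ is also $v_i$. For non-negative weights summing to one, the Cauchy--Schwarz and Jensen inequalities give
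\begin{equation}\label{eq:convex}
\Big(\sum_i\alpha_iv_i\Big)^2\le R\le\sum_i\alpha_iv_i ,
\end{equation}
which proves (i). For (ii), write $M_i=(1-v_i)Y(x)+Z_i$. Then $Z_i$ is uncorrelated with $Y(x)$ and has variance $v_i(1-v_i)$. With $T=\Sigma_1-\Sigma_0$,
\begin{equation}\label{eq:bcm}
R=\frac{1+\E[(\sum_i\beta_iZ_i/v_i)^2]}{(1+T)^2}\le\frac{1+\Sigma_0T}{(1+T)^2}.
\end{equation}
If $\bar v\le e^{-2}$, then $\min_i v_i\le e^{-2}$, so $\Sigma_0\ge1$ and $R\le\Sigma_0/T=\bar v/(1-\bar v)$. For (iii), split $\Sigma_0$ according to whether $v_i\le t$.
\end{proof}

The upper bound in (i) is the covariance intersection bound of \citet{julier}. The lower bound holds because every sub-model shrinks towards the same prior mean, and averaging cannot cancel this part of the error.

\begin{remark}[A repaired rule]\label{rem:repair}
Take weights proportional to $v_i^{-\theta}$ and summing to one, with $\theta=1+\log p$. By \eqref{eq:convex} and H\"older's inequality, $R\le p^{1/\theta}\min_iv_i\le e\min_iv_i$. This rule is thus always within a factor $e$ of the best sub-model. It is a variant of the tempered weights of \citet{cohen}, with an explicit temperature.
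\end{remark}

\section{Non-consistency without the no-empty-ball property}\label{sec:neb}

In this section $\eta=0$. A sequence of designs is called \emph{dense} if $\sup_{x\in D}\mathrm{dist}(x,X)\to0$. The first result needs no further assumption on $k$, and it allows the number and sizes of the groups to be prescribed.

\begin{proposition}[Non-consistency for every covariance function]\label{prop:dim2}
Let $d\ge2$ and let $D$ have non-empty interior. Fix a rule satisfying \eqref{eq:class}, a sequence $p_n\to\infty$ and, for each $n$, positive group sizes $n_1,\dots,n_{p_n}$ summing to $n$. There are dense designs and partitions with these sizes such that
\[
\liminf_{n\to\infty}R_n(x)>0\quad\text{for almost every interior point $x$ of $D$.}
\]
\end{proposition}

By Fatou's lemma, the integrated error also stays away from zero. On an interval, the answer depends on the non-increasing sequence
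\[
V_m=\sup\{v_S(x)/k(x,x):\ x\in D,\ S\subset D,\ \#S=m\}
\]
and on its limit $V_\infty$. The NEB property implies $V_\infty>0$.

\begin{proposition}[The exact condition in dimension one]\label{prop:dim1}
Let $D$ be a non-degenerate compact interval.
\begin{itemize}
\item[(i)] Assume $V_\infty>0$. For every rule satisfying \eqref{eq:class}, there are dense designs and partitions, with $p_n\to\infty$, $p_n=o(n)$ and group sizes differing by at most one, such that $\liminf_n\int_DR_n>0$.
\item[(ii)] Assume $V_\infty=0$. The four methods satisfy $\sup_DR_n\to0$ whenever the smallest group size tends to infinity. Moreover, there is a rule satisfying \eqref{eq:class} for which $\sup_DR_n\to0$ for all designs and partitions with $p_n=o(n)$.
\item[(iii)] For the Gaussian covariance function, $V_\infty=0$, and the four methods satisfy $\sup_DR_n\to0$ for all designs and partitions with $p_n=o(n)$.
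\end{itemize}
\end{proposition}

For the Gaussian covariance function, the conclusion of Proposition~1 of \citet{bachoc} is therefore false when $d=1$ and true when $d\ge2$. The proofs are in Appendix~\ref{app:neb}. They keep the idea, due to those authors, of outnumbering the informative groups. The new step is to place each group in the zero set of a function from the reproducing kernel Hilbert space. The dimension enters for the same topological reason as in the theorem of \citet{mairhuber}.

\section{Uniformly dense observation points}\label{sec:uniform}

\subsection{Setting}

The following assumption holds in Sects.~\ref{sec:uniform} and~\ref{sec:groups}. The symbol $\asymp$ means that a ratio is bounded above and away from zero, $B(x,r)$ is a Euclidean ball, and $|A|$ is the volume of $A$.

\begin{assumption}\label{ass}
The domain is $D=[0,1]^d$. The covariance function is positive on $D\times D$ and has the form $k(x,y)=\int e^{\ii\omega\cdot(x-y)}F(\omega)d\omega$, with $F$ an even probability density. Two further conditions are used separately:
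\begin{itemize}
\item[(H1)] $F(\omega)\asymp(1+|\omega|^2)^{-\nu-d/2}$ for some $\nu>0$;
\item[(H2)] $\int_{|\omega|>t}F(\omega)d\omega=O(t^{-d})$ as $t\to\infty$.
\end{itemize}
\end{assumption}

Mat\'ern covariance functions satisfy (H1). Those with $2\nu\ge d$ satisfy (H2), as does the Gaussian covariance function.

\begin{definition}[Uniform design]
Consider designs that are deterministic, or random and independent of $Y$ and of the errors. Let $N(B)$ be the number of design points in $B$. The designs are uniform if there are $c,C>0$ such that, for all $n$ and all balls $B$,
\[
\E[N(B)^2]\le C(1+n|B|)^2,\qquad\text{and}\qquad \PP\big(N(B)\le cn|B|\big)\le Ce^{-cn|B|}\ \text{ if }B\subset D.
\]
\end{definition}

Regular grids are uniform. By Chernoff's bound, so are independent samples from a density bounded above and away from zero. For a random design, $R_n(x)$ is computed conditionally on $X$, and $\E R_n(x)$ is its mean.

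\begin{definition}[Regular clustering]
Let $\ell=p^{-1/d}$. A regular clustering is given by $X_i=X\cap D_i$, where $D_1,\dots,D_p$ is a deterministic partition of $D$ into convex cells with $B(y_i,\kappa\ell)\subset D_i\subset B(y_i,\ell/\kappa)$, for some points $y_i$ and a fixed $\kappa>0$. Empty groups are left out of the aggregation.
\end{definition}

Examples are equal cubes and the Voronoi cells of quasi-uniform centers. Finally, let
\[
L_n=1\ \text{ for POE and BCM},\qquad L_n=\log n\ \text{ for GPOE and RBCM}.
\]

\subsection{The critical number of sub-models}

The next proposition is the main result. It is proved in Appendix~\ref{app:threshold}.

\begin{proposition}[Sharp consistency threshold]\label{prop:threshold}
Consider one of the four methods, a uniform design and a regular clustering with $p_n\to\infty$ and $p_n=o(n)$. Define $p_n^*$ by
\[
\renewcommand{\arraystretch}{1.4}
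\begin{array}{l|cc}
&\eta=0&\eta>0\\\hline
\text{(H1) with }2\nu<d& L_n\,n^{2\nu/d}&L_n\,n^{2\nu/(2\nu+d)}\\
\text{(H2)}& n& n^{d/(d+2\lceil d/2\rceil-2)}
\end{array}
\]
\begin{itemize}
\item[(i)] If $p_n/p_n^*\to0$, then $\sup_{x\in D}\E R_n(x)\to0$.
\item[(ii)] Along any subsequence on which $p_n/p_n^*$ is bounded away from zero, $\liminf\int_A\E R_n(x)dx>0$ for every measurable $A\subset D$ with $|A|>0$.
\end{itemize}
\end{proposition}

Thus consistency holds if and only if $p_n=o(p_n^*)$. When it fails, it fails on every part of the domain. For a Mat\'ern covariance function and the customary choice $p_n\asymp\sqrt n$, the conditions for consistency are:
\begin{itemize}
\item with exact observations, $\nu>d/4$ for POE and BCM, and $\nu\ge d/4$ for GPOE and RBCM;
\item with measurement errors, $\nu\ge d/2$ for all four methods.
\end{itemize}

The two rows of the table have different origins. For a rough process, the sub-model containing $x$ must outweigh about $p$ distant ones by itself. For a smooth process, the other sub-models can help. A cell at distance $r$ that has learned the derivatives of $Y$ up to order $s$ has a precision of order $r^{-2s-2}$. The integral of this precision diverges when $s\ge\lceil d/2\rceil-1$. Under noise, these derivatives are learned when $n\ell^{d+2s}\to\infty$, which gives the last entry.

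\subsection{Order of the aggregation error}

Under (H1), let
\[
h_n=n^{-1/d}\ \text{ if }\eta=0,\qquad h_n=n^{-1/(2\nu+d)}\ \text{ if }\eta>0,\qquad\eps_n=h_n^{2\nu}.
\]

\begin{proposition}[Exact order of the error]\label{prop:rate}
Assume (H1), with any $\nu>0$. Consider a uniform design and a regular clustering with $p_n\to\infty$ and $p_n=o(h_n^{-d}/\log n)$. Each of the four methods satisfies
\[
\int_D\E R_n(x)dx\ \asymp\ \sup_{x\in D}\E R_n(x)\ \asymp\ \eps_n+\min\Big(1,\frac{p_n\eps_n}{L_n}\Big)^2 .
\]
For full Kriging, nested Kriging and the rule of Remark~\ref{rem:repair}, both quantities are of order $\eps_n$.
\end{proposition}

The proof is in Appendix~\ref{app:rate}. In this range, the four methods keep the rate of full Kriging if and only if $p_n=O(L_n\eps_n^{-1/2})$.

As an example, observe a process with exponential covariance function exactly on a planar grid, and cut the grid into about $\sqrt n$ squares. The error of nested Kriging is of order $n^{-1/2}$, that of GPOE and RBCM is of order $(\log n)^{-2}$, and that of POE and BCM does not tend to zero.

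\section{Arbitrary choices of the groups}\label{sec:groups}

In this section $\eta=0$. The first result gives the number of groups below which every partition is safe.

\begin{proposition}[Threshold over all partitions]\label{prop:all}
Let $k$ be isotropic Mat\'ern or Gaussian ($\nu=\infty$), and write $k(x,y)=1-\gamma(|x-y|)$. Consider one of the four methods, with $p_n\to\infty$ and $p_n=o(n)$.
\begin{itemize}
\item[(i)] If $p_n\gamma(n^{-1/d})/L_n\to0$, then $\sup_D\E R_n\to0$ for every uniform design and every partition into $p_n$ groups, which may depend on the design.
\item[(ii)] If this ratio is bounded away from zero along a sequence of integers $n=q^d$, the regular grids have partitions into $p_n$ groups for which $\liminf\int_DR_n>0$ along this sequence.
\end{itemize}
\end{proposition}

As $r\to0$, $\gamma(r)$ is of order $r^{2\nu}$, $r^2\log(1/r)$ or $r^2$, according to whether $\nu<1$, $\nu=1$ or $\nu>1$. For $\nu<1$, regular clusterings therefore have the worst possible threshold, although clustering is the recommended choice for nested Kriging \citep{bachoc}. Over all partitions, the threshold stops improving once $\nu>1$.

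\begin{remark}
Experiment A of \citet{bachoc} uses $d=1$, $\nu=3/2$, uniform random points, $p=\sqrt n$ and a small numerical nugget. It shows errors that increase for large $n$. By part (i), this increase is not an asymptotic property of the exact, nugget-free predictors.
\end{remark}

It remains to ask whether the criterion $\bar v\to0$ is necessary for the committee machines, as it is for the products of experts. For $d\ge2$, this is so exactly when $\nu\le1$.

\begin{proposition}[The criterion for committee machines]\label{prop:bcm}
Assume (H1), fix an interior point $x$ of $D$, and consider BCM or RBCM.
\begin{itemize}
\item[(i)] If $\nu\le1$, then along any sequence of designs and partitions, $R\to0$ if and only if $\bar v\to0$.
\item[(ii)] If $\nu>1$ and $d\ge2$, there is a sequence of designs and partitions with $R\to0$ and $\liminf\bar v>0$.
\end{itemize}
\end{proposition}

Both propositions are proved in Appendix~\ref{app:groups}.

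\section{Concluding remarks}\label{sec:conclusion}

The inconsistency of covariance-free aggregation does not require an unbalanced design. It occurs on grids cut into cubes, beyond a number of sub-models that has been determined exactly. The entropy weights of GPOE and RBCM raise this number by at most a logarithmic factor. In dimension at least two, no continuous strictly positive definite covariance function protects these methods against all dense designs.

Some questions are not answered here. For $p_n$ beyond the range of Proposition~\ref{prop:rate}, consistency is decided but no rate is given. Proposition~\ref{prop:bcm} does not cover $d=1$ with $\nu>1$. The partitions built for Proposition~\ref{prop:all}(ii) have unequal sizes, and the worst case over equal-sized groups when $\nu\ge1$, or over all partitions when $\eta>0$, is not determined.

\begin{thebibliography}{99}
\bibitem[Bachoc et~al.(2017)]{bachoc} Bachoc, F., Durrande, N., Rulli\`ere, D., and Chevalier, C. (2017). Properties and comparison of some Kriging sub-model aggregation methods. arXiv:1707.05708.
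\bibitem[Cao and Fleet(2014)]{cao} Cao, Y. and Fleet, D.~J. (2014). Generalized product of experts for automatic and principled fusion of Gaussian process predictions. arXiv:1410.7827.
\bibitem[Cohen et~al.(2020)]{cohen} Cohen, S., Mbuvha, R., Marwala, T., and Deisenroth, M.~P. (2020). Healing products of Gaussian process experts. \emph{ICML}. arXiv:2102.07106.
\bibitem[Deisenroth and Ng(2015)]{deisenroth} Deisenroth, M.~P. and Ng, J.~W. (2015). Distributed Gaussian processes. \emph{ICML}. arXiv:1502.02843.
\bibitem[Hinton(2002)]{hinton} Hinton, G.~E. (2002). Training products of experts by minimizing contrastive divergence. \emph{Neural Computation}, 14:1771--1800.
\bibitem[Julier and Uhlmann(1997)]{julier} Julier, S.~J. and Uhlmann, J.~K. (1997). A non-divergent estimation algorithm in the presence of unknown correlations. \emph{Proceedings of the American Control Conference}.
\bibitem[Liu et~al.(2018)]{liu} Liu, H., Cai, J., Wang, Y., and Ong, Y.-S. (2018). Generalized robust Bayesian committee machine for large-scale Gaussian process regression. \emph{ICML}. arXiv:1806.00720.
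\bibitem[Mairhuber(1956)]{mairhuber} Mairhuber, J.~C. (1956). On Haar's theorem concerning Chebychev approximation problems having unique solutions. \emph{Proceedings of the AMS}, 7:609--615.
\bibitem[Rasmussen and Williams(2006)]{rasmussen} Rasmussen, C.~E. and Williams, C.~K.~I. (2006). \emph{Gaussian Processes for Machine Learning}. MIT Press.
\bibitem[Rulli\`ere et~al.(2018)]{rulliere} Rulli\`ere, D., Durrande, N., Bachoc, F., and Chevalier, C. (2018). Nested Kriging predictions for datasets with a large number of observations. \emph{Statistics and Computing}, 28:849--867.
\bibitem[Simon-Gabriel and Sch\"olkopf(2018)]{simon} Simon-Gabriel, C.-J. and Sch\"olkopf, B. (2018). Kernel distribution embeddings: universal kernels, characteristic kernels and kernel metrics on distributions. \emph{Journal of Machine Learning Research}, 19.
\bibitem[Stein(1999)]{stein} Stein, M.~L. (1999). \emph{Interpolation of Spatial Data}. Springer.
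\bibitem[Szab\'o et~al.(2023)]{szabo23} Szab\'o, B., Hadji, A., and van der Vaart, A. (2023). Adaptation using spatially distributed Gaussian processes. arXiv:2312.14130.
\bibitem[Szab\'o and van Zanten(2019)]{szabo19} Szab\'o, B. and van Zanten, H. (2019). An asymptotic analysis of distributed nonparametric methods. \emph{Journal of Machine Learning Research}, 20. arXiv:1711.03149.
\bibitem[Vazquez and Bect(2010)]{vazquez} Vazquez, E. and Bect, J. (2010). Convergence properties of the expected improvement algorithm with fixed mean and covariance functions. \emph{Journal of Statistical Planning and Inference}, 140:3088--3095.
\bibitem[Wendland(2005)]{wendland} Wendland, H. (2005). \emph{Scattered Data Approximation}. Cambridge University Press.
\bibitem[Yarotsky(2012)]{yarotsky} Yarotsky, D. (2012). Univariate interpolation by exponential functions and Gaussian RBFs for generic sets of nodes. arXiv:1205.5961.
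\end{thebibliography}

\appendix

\section{Notation and test functions}

The letters $c,C$ denote positive constants that do not depend on $n$ and may change from line to line. The index $n$ is often dropped. Let $\HH$ be the reproducing kernel Hilbert space of $k$, with norm $\|\cdot\|$, and let $k_x=k(x,\cdot)$.

For a linear predictor $M=\sum_z\lambda_z(Y(z)+\xi_z)$ of $Y(x)$ and a function $g$, write $M[g]=\sum_z\lambda_zg(z)$. The mean square error of $M$ is $v=\|k_x-\sum_z\lambda_zk_z\|^2+\eta\sum_z\lambda_z^2$. Hence, for $g\in\HH$,
\begin{equation}\label{eq:test}
|g(x)-M[g]|\le\sqrt v\,\|g\|,\qquad\eta\sum_z\lambda_z^2\le v.
\end{equation}
Writing $g(x)=(g(x)-M_S[g])+M_S[g]$ and using the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:dual}
g(x)^2\le v_S(x)\Big(\|g\|^2+\eta^{-1}\sum_{z\in S}g(z)^2\Big).
\end{equation}
When $\eta=0$, this holds without the last term for $g$ vanishing on $S$. Finally, $|M_S[g]|\le\sigma\|g\|$ and $M_S[k_x]=\sigma^2-v_S(x)$.

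\section{Proofs in Sect.~\ref{sec:neb}}\label{app:neb}

\begin{lemma}\label{lem:zeros}
Let $d\ge2$, let $u\in D$ and let $B_1,\dots,B_J\subset D$ be open balls. There is $f\in\HH$ with $\|f\|=1$ and $f(u)=0$ whose zero set has measure zero and contains infinitely many points of each $B_j$.
\end{lemma}

\begin{proof}
Let $(e_l)$ be an orthonormal basis of the separable space $\{f\in\HH:f(u)=0\}$. Put $f=\sum_l2^{-l}G_le_l$, with independent standard Gaussian $G_l$. Since $k$ is strictly positive definite, the values of $f$ at distinct points other than $u$ form a non-degenerate Gaussian vector. By Fubini's theorem, the zero set of $f$ almost surely has measure zero. With positive probability, $f$ takes both signs in every $B_j$. It then has infinitely many zeros there, because a ball with finitely many points removed is connected. Normalize one such realization.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dim2}]
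By uniform continuity of the correlation function, there are open balls $B_1,\dots,B_J\subset D$ with the following property. For each interior point $x$, there is $j$ such that $v_{\{y\}}(x)\le k(x,x)/2$ for all $y\in B_j$. Let $(u_i)_{i\ge1}$ be a dense sequence of distinct points of $D$, and let $u_0\in D$. For $i\ge0$, let $f_i$ be given by Lemma~\ref{lem:zeros} with $u=u_i$. Almost everywhere, all the $f_i(x)$ are non-zero, and then
\[
A_i(x)=\max\{a(v,k(x,x)):f_i(x)^2\le v\le k(x,x)\}<\infty .
\]
Choose $C_i\ge1$ with $|\{A_i>C_i\}|\le2^{-i}$. Choose $q_n\to\infty$, with $q_n\le p_n$, so slowly that $\sum_{i\le q_n}C_i=o(p_n)$. By the Borel--Cantelli lemma, $\sum_{i\le q_n}A_i(x)=o(p_n)$ for almost every $x$.

For $1\le i\le q_n$, let $X_i$ consist of $u_i$ and $n_i-1$ other zeros of $f_i$. For $i>q_n$, let $X_i$ consist of $n_i$ zeros of $f_0$ in $B_j$, where $j\equiv i$ modulo $J$. The zero sets are infinite, so all points can be taken distinct. The designs are dense.

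Fix an interior point $x$ outside the null sets above. By \eqref{eq:dual}, $v_i\ge f_i(x)^2$ for $i\le q_n$, and $v_i\ge f_0(x)^2$ for $i>q_n$. At least $\lfloor(p_n-q_n)/J\rfloor$ of the latter groups also have $v_i\le\sigma^2/2$. Thus $\sum_lb(v_l,\sigma^2)\ge c(x)p_n$ for large $n$, and \eqref{eq:class} gives $\sum_{i\le q_n}|\alpha_i|\to0$. Since $M_i[f_0]=0$ for $i>q_n$, it follows that $M_\agg[f_0]\to0$. By \eqref{eq:test}, $\liminf R_n(x)\ge f_0(x)^2>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:dim1}]
(i) The functions $\sqrt{v_S}$ are equicontinuous, being $1$-Lipschitz for the distance $\|k_x-k_{x'}\|$. Removing points from $S$ increases $v_S$. By the pigeonhole principle, there are therefore sets $S_m$ of $m$ points and diameter at most $1/m$, and points $x_m$, with $v_{S_m}(x_m)\ge c$. Along a subsequence, $S_m$ shrinks to a point $y$ and $x_m\to x_0$. Put
\[
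W(x)=\lim_{m\to\infty}\sup\{v_S(x):\ m\le\#S<\infty,\ S\subset D\cap B(y,1/m)\}.
\]
This function is continuous, with $W(y)=0$ and $W(x_0)>0$. So $0<W(x)<k(x,x)$ at some point. By equicontinuity, there are an interval $I$, a neighborhood $U$ of $y$ in $D$, an integer $m_0$ and $c>0$ such that, on $I$:
\begin{itemize}
\item $v_S(x)\le k(x,x)-c$ for every $S\subset U$ with at least $m_0$ points;
\item for every $n$, some set $S'_n\subset U$ of $n$ points has $v_{S'_n}(x)\ge c$.
\end{itemize}
Let $(u_i)$ be a dense sequence of distinct points. The function $A_m(x)=a(v_{\{u_1,\dots,u_m\}}(x),k(x,x))$ is defined outside a finite set. Choose $C_m\ge m$ with $|\{A_m>C_m\}|\le2^{-m}$, and then $m_n\to\infty$ with $m_nC_{m_n}=o(n)$. Let $p_n=\lfloor n/m_n\rfloor$ and $X_1=\{u_1,\dots,u_{m_n}\}$. Fill the other groups with $m_n$ or $m_n+1$ points of $S_n'\setminus X_1$ each, which is possible because $m_n=o(p_n)$.

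For almost every $x\in I$, we have $\sum_lb(v_l,\sigma^2)\ge cp_n$ and $A_{m_n}(x)=o(p_n)$, so $\alpha_1\to0$. The rest of $M_\agg$ is linear in $Y(S'_n)$. Hence $\liminf R_n(x)\ge c$, and Fatou's lemma concludes.

(ii) Normalize so that $\sigma^2=1$. The first claim follows from $\bar v\le\max_iV_{n_i}$ and Proposition~\ref{prop:criterion}. For the second, since $V_m\to0$, there is a continuous, positive, non-increasing function $\psi$ on $(0,1]$ with $\psi(V_m)\ge m$ for all $m$. The weights $\psi(v_i)/\sum_l\psi(v_l)$ satisfy \eqref{eq:class}, and their denominator is at least $n$. By \eqref{eq:convex}, $R\le t+p\psi(t)/n$ for every $t\in(0,1)$.

(iii) Here $\mathrm{Var}(Y^{(m)}(x))\le C^mm!$, so $|g^{(m)}|^2\le C^mm!$ whenever $\|g\|\le1$. The remainder formula for Lagrange interpolation on $S$ gives $V_m\le C^m/m!$. Such fast convergence for arbitrary nodes is known; see \citet{yarotsky}. In particular $1/v_i\ge cn_i$. Also $\beta_i\ge c$, since $k$ is bounded away from zero on $D\times D$. Thus $\Sigma_1\ge cn$, and Proposition~\ref{prop:criterion}(iii) applies.
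\end{proof}

\section{Preliminary bounds under Assumption~\ref{ass}}

From now on, $\HH$ is the space of $k$ on all of $\R^d$, so its norm is translation invariant. Sums over $i$ run over non-empty groups. Write $v_*=\min_iv_i$ and
\[
\Lambda[g]=\sum_i\beta_iM_i[g]/v_i .
\]
Since $k\ge c$ on $D\times D$, each non-empty group has $1-v_i\ge c$ and $\beta_i\ge c$. Hence $Q\asymp\Sigma_1$ and $|Q-\Sigma_1|\le C\Sigma_{1/2}$. Combine these facts with the identity
$Q(Y(x)-M_\agg)=(Q-\Sigma_1)Y(x)+\sum_i\beta_i(Y(x)-M_i)/v_i$ and with \eqref{eq:test}. For the four methods and any partition, this gives
\begin{equation}\label{eq:two}
c\,\frac{|\Lambda[g]|}{\|g\|\,\Sigma_1}\le\sqrt R\le C\,\frac{\Sigma_{1/2}}{\Sigma_1}\le C
\qquad\text{for all non-zero $g\in\HH$ with $g(x)=0$.}
\end{equation}
Because $R$ is bounded, Proposition~\ref{prop:criterion} yields
\begin{equation}\label{eq:suff}
\Sigma_1/p\to\infty\text{ in probability, uniformly in }x\quad\Longrightarrow\quad\sup_D\E R_n\to0 .
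\end{equation}

Fix a smooth function $0\le\phi\le1$, supported in the open unit ball and equal to one on $B(0,1/2)$. Let $\phi_{x,r}=\phi((\cdot-x)/r)$. Under (H1), $\HH$ is the Sobolev space of order $\nu+d/2$, with an equivalent norm. If $\psi$ is supported in the unit ball and $m\ge\nu+d/2$ is an integer, a change of variables in the Fourier integral gives
\begin{equation}\label{eq:bump}
\|\psi((\cdot-x)/r)\|\le Cr^{-\nu}\|\psi\|_{C^m},\qquad0<r\le\sqrt d .
\end{equation}

In the rest of this appendix, the design is uniform and the clustering is regular, with $p\to\infty$ and $p=o(n)$. Unless stated otherwise, the cells are numbered by increasing $|x-y_i|$. Comparing volumes gives a constant $i_0$ such that
\begin{equation}\label{eq:order}
|x-y_i|\le C(i/p)^{1/d}\ \text{ for all }i,\qquad\mathrm{dist}(x,D_i)\ge c(i/p)^{1/d}\ \text{ for }i>i_0 .
\end{equation}
Each group is empty with probability at most $Ce^{-cn/p}$, so there are $o_\PP(p)$ empty groups.

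The next lemma is a version of local polynomial reproduction \citep[Chap.~3]{wendland}.

\begin{lemma}\label{lem:weights}
Fix an integer $s\ge0$ and $K\ge1$. Let $B\subset D$ be a ball of radius $r$, and let $y$ be within distance $Kr$ of its center. With probability at least $1-Ce^{-cnr^d}$, for each multi-index $|\alpha|\le s$ there are weights $(\pi_z)_{z\in X\cap B}$ such that $\sum_z\pi_zP(z)=\partial^\alpha P(y)$ for all polynomials $P$ of degree at most $s$, and
\[
\sum_z|\pi_z|\le Cr^{-|\alpha|},\qquad\sum_z\pi_z^2\le Cr^{-2|\alpha|}/(nr^d).
\]
\end{lemma}

\begin{proof}
Rescale $B$ to the unit ball. Fix interior points at which interpolation by polynomials of degree at most $s$ is uniquely solvable. Surround them by disjoint balls of a small fixed radius. By continuity, the interpolation matrix keeps a bounded inverse when each evaluation is replaced by any probability measure on the corresponding ball. With the stated probability, each small ball contains at least $cnr^d$ design points. Take the empirical measures of these points and solve the linear system.
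\end{proof}

\begin{lemma}[Upper bounds on the variances]\label{lem:upper}
(a) Under the assumptions of Proposition~\ref{prop:rate}, $\sup_x\E[v_*^q]\le C_q\eps^q$ for every $q>0$.

(b) Let $s\ge0$ be an integer with $\int|\omega|^{2s}F<\infty$ and $\eta/(n\ell^{d+2s})\to0$. Call cell $i$ good if the conclusion of Lemma~\ref{lem:weights} holds for $B(y_i,\kappa\ell)$ and $y=y_i$. This has probability at least $1-Ce^{-cn/p}$. There is a deterministic sequence $\delta_n\to0$ such that, for all good cells and all $x\in D$,
\[
v_i\le C\,\Gamma_s(|x-y_i|)+\delta_n,\qquad\Gamma_s(r)=\int\min(|r\omega|^{2s},|r\omega|^{2s+2})F(\omega)d\omega .
\]
\end{lemma}

\begin{proof}
(a) Let $h\le r\le\kappa\ell$. By convexity, the cell containing $x$ contains a ball of radius $r$ centered within $r/\kappa^2$ of $x$. Apply Lemma~\ref{lem:weights} with $y=x$, $\alpha=0$ and $s=\lfloor\nu\rfloor$. Taylor's formula gives $|1-\sum_z\pi_ze^{\ii\omega\cdot(z-x)}|\le C\min(1,|r\omega|^{s+1})$. The corresponding predictor thus has error at most $C(r^{2\nu}+\eta/(nr^d))\le Cr^{2\nu}$. Since $nh^d\ge1$,
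\[
\PP(v_*>Cr^{2\nu})\le Ce^{-c(r/h)^d}.
\]
Integrating, and using $v_*\le1$, gives $\E[v_*^q]\le C_q\eps^q+Ce^{-c(\ell/h)^d}$. The last term is smaller than any power of $1/n$, because $(\ell/h)^d/\log n\to\infty$.

(b) The Taylor remainder of order $s$ of $e^{\ii t}$ is at most $C\min(|t|^s,|t|^{s+1})$. For $|\alpha|\le s$, the weights of Lemma~\ref{lem:weights} therefore estimate $\partial^\alpha Y(y_i)$ with mean square error at most
\[
C\int|\omega|^{2s}\min(1,|\ell\omega|^2)F(\omega)d\omega+C\eta/(n\ell^{d+2s}).
\]
This tends to zero by dominated convergence. Insert these estimates in the Taylor polynomial of $Y$ of degree $s$ at $y_i$, whose mean square error at $x$ is at most $C\Gamma_s(|x-y_i|)$.
\end{proof}

For lower bounds on $\int_A\E R_n$, the point $x$ is drawn uniformly from $A$, independently of the design. Probabilities then refer to the pair $(x,X)$, and constants may depend on $A$.

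\begin{lemma}[Lower bounds on the variances]\label{lem:lower}
Assume (H1).

(a) For $x$ uniform on $A$, $1/v_*\le1/v_X(x)=O_\PP(1/\eps)$.

(b) For all $x$ and $i>i_0$, $v_i\ge c(i/p)^{2\nu/d}$.

(c) Suppose that $2\nu<d$ or $p=o(h^{-d}/\log n)$. For $\theta\in\{1/2,1\}$ and all $x$, $\sum_{i>i_0}\beta_iv_i^{-\theta}\le C(p+L\eps^{-\theta})$. For $x$ uniform on $A$, $\Sigma_1=O_\PP(p+L/\eps)$.
\end{lemma}

\begin{proof}
(a) By Fubini's theorem, $\E N(B(x,r))\le Cnr^d$. If $\eta>0$, apply \eqref{eq:dual} and \eqref{eq:bump} to $\phi_{x,h}$, noting that $nh^d=1/\eps$. If $\eta=0$, the ball $B(x,th)$ contains no design point with probability at least $1-Ct^d$. On this event, $\phi_{x,th}$ gives $v_X(x)\ge ct^{2\nu}\eps$.

(b) Use $\phi_{x,r}$ with $r=\mathrm{dist}(x,D_i)$, and \eqref{eq:order}.

(c) Let $\zeta=2\nu\theta/d$. By (b), $v_i^{-\theta}\le C(p/i)^\zeta$ and $\beta_i\le C\min(L,\log(ep/i))$. The sum is therefore $O(p)$ if $\zeta<1$, $O(Lp\log p)$ if $\zeta=1$, and $O(Lp^\zeta)$ if $\zeta>1$. In the last two cases $p\log n=o(h^{-d})$, so the bound is $O(Lh^{-d\zeta})=O(L\eps^{-\theta})$. By (a), the first $i_0$ terms of $\Sigma_1$ are $O_\PP(L/\eps)$.
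\end{proof}

\section{Proof of Proposition~\ref{prop:rate}}\label{app:rate}

Every predictor has error at least $v_X(x)$, and $\int_D\E v_X\ge c\eps$ by Lemma~\ref{lem:lower}(a). Full Kriging, nested Kriging and the rule of Remark~\ref{rem:repair} have error at most $ev_*$. Lemma~\ref{lem:upper}(a) completes the proof for them.

\paragraph{Upper bound.}
Use \eqref{eq:two}, Lemma~\ref{lem:lower}(c) with $\theta=1/2$, and $\Sigma_1\ge\beta(v_*)/v_*$. Each of the first $i_0$ terms of $\Sigma_{1/2}$ is at most $\beta(v_*)v_*^{-1/2}$, so
\[
\sqrt R\le C\sqrt{v_*}+C(p+L\eps^{-1/2})\,v_*/\beta(v_*).
\]
If $v_*\le\sqrt\eps$, then $\beta(v_*)\ge cL$. Otherwise $(v_*/\beta(v_*))^2\le Cv_*^4/\eps$. By Lemma~\ref{lem:upper}(a), $\E[(v_*/\beta(v_*))^2]\le C\eps^2/L^2$. Thus $\E R\le C\eps+C(p\eps/L)^2$ uniformly in $x$. Also $R\le C$.

\paragraph{Lower bound.}
It suffices to find a fixed set $A$ with $|A|>0$ and a fixed $g\in\HH$ vanishing on $A$ such that, with probability tending to one,
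\begin{equation}\label{eq:goal}
\Lambda[g]\ge cp\quad\text{for all }x\in A.
\end{equation}
Indeed, for $x$ uniform on $A$, \eqref{eq:two} and Lemma~\ref{lem:lower}(c) then give $\sqrt R\ge cp/(p+L/\eps)$ with probability at least $1/2$. Since Kriging weights can be negative, cancellations in $\Lambda[g]$ must be excluded. This is done near a corner of $D$.

Let $s$ be the largest integer strictly below $\nu$, and fix $\mu\in(s,\nu)$. Lemma~\ref{lem:upper}(b) applies, since $n\ell^{d+2s}\ge nh^{d+2s}\to\infty$ when $\eta>0$. Moreover $\Gamma_s(r)\le Cr^{2\mu}$. As $pe^{-cn/p}\to0$, we may work on the event that all cells are good.

Let $t(z)=z_1+\dots+z_d$ and fix an integer $m\ge\nu+d+3$. For small numbers $\rho$ and $\tau\le\rho/4$ chosen below, put
\[
A=\{x\in D:\rho\le t(x)\le2\rho\},\qquad G(z)=(-1)^s(\tau-t(z))_+^m .
\]
Let $g=\chi G$, where $\chi$ is a fixed smooth compactly supported function equal to one on $D$. Then $g\in\HH$ and $g=0$ on $A$. Only the cells meeting $\{t<\tau\}$ contribute to $\Lambda[g]$. For large $n$ they lie in $\{t\le2\tau\}$, at a distance from $A$ that is bounded below. By \eqref{eq:dual}, \eqref{eq:bump} and Lemma~\ref{lem:upper}(b), these cells satisfy
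\begin{equation}\label{eq:corner}
c(\rho)\le v_i\le C\rho^{2\mu}\qquad(x\in A,\ n\text{ large}).
\end{equation}

\emph{Main term.} Let $u_i=(\tau-t(y_i))_+$. The Taylor polynomial of $G$ of degree $s$ at $y_i$ is
\[
T_i=(-1)^s\sum_{j=0}^s\binom mju_i^{m-j}(t(y_i)-t)^j=\binom msu_i^{m-s}(t^s+P_i),
\]
where $P_i$ has degree at most $s$ and coefficients bounded by $C\tau$. Apply \eqref{eq:test} to $\chi t^s$, and use $|M_i[P_i]|\le\|\chi P_i\|$. This gives $M_i[t^s+P_i]\ge\rho^s-C\rho^\mu-C\tau$, with $C$ independent of $\rho$ and $\tau$. Fix $\rho$, and then $\tau$, so that this is at least $\rho^s/2$. Then $M_i[T_i]\ge cu_i^{m-s}$.

\emph{Remainder.} We show that $M_i[G-T_i]\to0$ uniformly in $i$ and $x$. Write
\[
G-T_i=\sum_{|\alpha|=s+1}c_{i\alpha}(\cdot-y_i)^\alpha+E_i,
\]
where the $c_{i\alpha}$ are bounded and the derivatives of $E_i$ up to order $s+1$ vanish at $y_i$. With $r=2\ell/\kappa$, the function $w\mapsto E_i(y_i+rw)\phi(w)$ has $C^{m-1}$ norm $O(r^{s+2})$. Since $\phi_{y_i,r}=1$ on $D_i$, \eqref{eq:bump} gives $|M_i[E_i]|\le\|E_i\phi_{y_i,r}\|\le C\ell^{s+2-\nu}\to0$.

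For $|\alpha|=s+1\ge\nu$, the functions $z^\alpha\phi_{0,r}(z)$ are bounded in $\HH$ by \eqref{eq:bump}. They tend to zero pointwise as $r\to0$, hence weakly in $\HH$. By Mazur's lemma, they have finite convex combinations of arbitrarily small norm. Each combination equals $z^\alpha$ near the origin, so its translate by $y_i$ equals $(\cdot-y_i)^\alpha$ on $D_i$ for large $n$. Therefore $M_i[(\cdot-y_i)^\alpha]\to0$ uniformly.

\emph{Conclusion.} By \eqref{eq:corner}, $\beta_i/v_i\asymp1$ for the contributing cells. Hence $\Lambda[g]\ge c\sum_iu_i^{m-s}-o(p)$. At least $cp$ cells have $u_i\ge\tau/2$, which proves \eqref{eq:goal}.\qed

\section{Proof of Proposition~\ref{prop:threshold}}\label{app:threshold}

For part (ii), $x$ is uniform on $A$. By \eqref{eq:two}, it suffices to prove that $\Sigma_1=O_\PP(p)$, and to find $g$ of bounded norm with $g(x)=0$ such that $\Lambda[g]\ge cp$ with probability at least $1/2$ for large $n$.

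\paragraph{First row.}
If $p=o(L/\eps)$, then $p=o(h^{-d}/\log n)$ because $2\nu<d$. Proposition~\ref{prop:rate} gives (i).

Now let $p\ge cL/\eps$. Lemma~\ref{lem:lower}(c) gives $\Sigma_1=O_\PP(p)$. Take $g=k_x-\phi_{x,\delta}$ with $\delta$ small and fixed, so that $g(x)=0$ and $\|g\|\le C\delta^{-\nu}$. By \eqref{eq:order}, for large $n$ the cells meeting $B(x,\delta)$ have indices $i\le Cp\delta^d$. Every other non-empty group has $M_i[g]=1-v_i\ge c$. With probability tending to one, these other groups contribute at least $c_1p$ to $\Lambda[g]$, where $c_1$ does not depend on $\delta$.

For the cells meeting the ball, \eqref{eq:test} gives $|M_i[g]|\le C\delta^{-\nu}\sqrt{v_i}$. By Lemma~\ref{lem:lower}(a), the first $i_0$ cells contribute $O_\PP(L\eps^{-1/2})=o_\PP(p)$. By Lemma~\ref{lem:lower}(b), the rest contribute, in absolute value, at most
\[
C\delta^{-\nu}\sum_{i\le Cp\delta^d}(p/i)^{\nu/d}\log(ep/i)\le Cp\,\delta^{d-2\nu}\log(1/\delta).
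\]
This is below $c_1p/2$ for small $\delta$, which proves (ii).

\paragraph{Second row, part (i).}
Let $s=\lceil d/2\rceil-1$, so that $2s<d\le2s+2$. By (H2), $\int|\omega|^{2s}F<\infty$. The condition $p=o(p^*)$ gives $\eta/(n\ell^{d+2s})\to0$, so Lemma~\ref{lem:upper}(b) applies.

For $r\le1$, split $\Gamma_s(r)$ over the unit ball and the shells $2^j\le|\omega|<2^{j+1}$. By (H2), the ball and each shell with $2^j\le1/r$ contribute $O(r^d)$. The other shells contribute a geometric series with sum $O(r^d)$. Hence $\Gamma_s(r)\le Cr^d\log(e/r)$.

Fix $t\in(0,1)$. By \eqref{eq:order}, for large $n$ every good cell with $i\ge tp$ has $v_i\le C(i/p)\log(ep/i)$, with $C$ independent of $t$. Only $o_\PP(p)$ cells are not good. Uniformly in $x$,
\[
\frac{\Sigma_1}p\ge c\int_t^1\frac{du}{u\log(e/u)}-o_\PP(1)=c\log\log(e/t)-o_\PP(1).
\]
Since $t$ is arbitrary, \eqref{eq:suff} gives (i).

\paragraph{Second row, part (ii).}
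Keep the same $s$. Because $p=o(n)$, this case arises only when $\eta>0$ and $s\ge1$. The hypothesis then reads $n\ell^{d+2s}\le C$. Here the numbering of the cells does not depend on $x$, and $\rho_i=|x-y_i|$.

\emph{Step 1: approximation in $\HH$.} The space $\HH$ need not contain bump functions, so we use a standard density argument \citep[see][]{simon}. Let $K=[-1,1]^d$. Since $\int|\omega|^{2s}F<\infty$, the elements of $\HH$ are of class $C^s$. A continuous linear form on $C^s(K)$ defines a compactly supported distribution. If it annihilates every $k_y$, its Fourier transform vanishes almost everywhere on $\{F>0\}$. This transform is analytic, so the distribution is zero. By the Hahn--Banach theorem, every smooth function is a limit in $C^s(K)$ of elements of $\HH$.

In particular, the linear map sending an element of $\HH$ to its derivatives up to order $s$ at the origin is onto. So the approximations can be chosen to match these derivatives exactly. Approximating the monomials closely enough gives $e_\alpha\in\HH$, for $|\alpha|\le s$, with the same derivatives up to order $s$ at the origin as $z^\alpha$, and
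\[
|e_\alpha(z)|\le C|z|^{|\alpha|},\qquad\max_{|\alpha|=s}|e_\alpha(z)|\ge c|z|^s\qquad(z\in K).
\]

\emph{Step 2: bound on $\Sigma_1$.} Let $n_i=\#X_i$ and $m_i=1+n_i\ell^{2s}$. Since the design is uniform and $n\ell^{d+2s}\le C$, we have $\E m_i^2\le C$. Applying \eqref{eq:dual} to $e_\alpha(\cdot-y_i)$ with $|\alpha|=s$ gives
\[
1/v_i\le w_i:=Cm_i\rho_i^{-2s}.
\]
Thus $\beta_iw_i\le Cm_i^2\rho_i^{-2s-1/2}$. Since $d-2s\ge1$ and $m_i$ is independent of $x$,
\begin{equation}\label{eq:ui}
\E\big[\beta_iw_i\mathbf 1\{\rho_i\le t\}\big]\le C\sqrt t,\qquad0<t\le\sqrt d .
\end{equation}
In particular $\E\Sigma_1\le Cp$.

\emph{Step 3: the test function.} For $\psi\in\HH$, let $\Psi_i=\|\psi\|_{C^s(D_i)}$ and $f_i=\sum_{|\alpha|<s}\partial^\alpha\psi(y_i)\,e_\alpha(\cdot-y_i)/\alpha!$. Then $\|f_i\|\le C\Psi_i$, and $|\psi-f_i|\le C\ell^s\Psi_i$ on $D_i$. Apply the first inequality in \eqref{eq:test} to $f_i$, and use the second to bound $M_i[\psi-f_i]$. This gives
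\[
|M_i[\psi]|\le|f_i(x)|+C\sqrt{v_im_i}\,\Psi_i .
\]
Since $\sqrt{m_i/v_i}\le Cw_i\rho_i^s$, it follows that
\[
|M_i[\psi]|/v_i\le Cw_i\max_{|\alpha|\le s}\Big(\rho_i^{|\alpha|}\sup_{D_i}|\partial^\alpha\psi|\Big).
\]
By Step 1, choose $\psi_0\in\HH$ with $\psi_0(0)=1$ and $\|\psi_0-\phi_{0,\delta}\|_{C^s(K)}\le\delta$. Let $\psi=\psi_0(\cdot-x)$. For large $n$, the maximum above is at most $C(\delta+\mathbf 1\{\rho_i\le2\delta\})$. By \eqref{eq:ui}, $\E|\Lambda[\psi]|\le Cp\sqrt\delta$, with $C$ independent of $\delta$.

On the other hand, $\Lambda[k_x]=\sum_i\beta_i(1-v_i)/v_i\ge cp$ with probability tending to one. For a small fixed $\delta$, Markov's inequality shows that $g=k_x-\psi$ has the required properties.\qed

\section{Proofs in Sect.~\ref{sec:groups}}\label{app:groups}

\begin{proof}[Proof of Proposition~\ref{prop:all}]
Let $h=n^{-1/d}$.

(i) Uniformly in $x$, $\mathrm{dist}(x,X)=O_\PP(h)$. Predicting by the nearest observation gives $v_*\le2\gamma(\mathrm{dist}(x,X))=O_\PP(\gamma(h))$. Hence $1/\Sigma_1\le v_*/\beta(v_*)=O_\PP(\gamma(h)/L)$, and \eqref{eq:suff} applies.

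(ii) Consider the points $x$ whose first coordinate is at least $1/2$ and is at distance at least $h/4$ from the first coordinates of the grid points. They form a set whose volume is bounded away from zero.

If $\nu<1$, make singletons of the $p-1$ grid points nearest to the origin, and put the other points in one large group. By \eqref{eq:dual} and \eqref{eq:bump}, its variance is at least $c\gamma(h)$.

If $\nu\ge1$, the hypotheses force $d\ge2$ and $qL=o(p)$. Make singletons of the $p-q$ points nearest to the origin, and sort the others into $q$ large groups by their first coordinate. Each large group lies in a hyperplane. If $x'$ is the mirror image of $x$ in this hyperplane, then $k_x-k_{x'}$ vanishes on the group, and \eqref{eq:dual} gives $v_i\ge\gamma(|x-x'|)/2$. The $j$th nearest hyperplane therefore has $v_i\ge\gamma(jh/2)/2\ge cj^{3/2}\gamma(h)$.

In both cases, the sums over the large groups satisfy $\sum\beta_i/v_i\le CL/\gamma(h)\le Cp$ and $\sum\beta_i=o(p)$. By the Cauchy--Schwarz inequality, $\sum\beta_iv_i^{-1/2}=o(p)$ over these groups. The singletons tend to the origin because $p=o(n)$, so their variances are bounded below. Thus $\Sigma_1\le Cp$.

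Take $g=k_0-k(0,x)k_x$, so that $g(x)=0$, $\|g\|\le1$ and $g(0)\ge c$. For large $n$, each singleton $\{z\}$ has $M_i[g]=k(x,z)g(z)\ge c$. By \eqref{eq:test}, the large groups contribute $o(p)$ to $\Lambda[g]$. So $\Lambda[g]\ge cp$, and \eqref{eq:two} concludes.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bcm}(i)]
Sufficiency is Proposition~\ref{prop:criterion}(ii). Conversely, suppose that $\bar v\ge2t>0$. Let $r_i=\mathrm{dist}(x,X_i)$. Since $\nu\le1$, prediction by the nearest point gives $v_i\le Cr_i^{2\nu}\log(e+1/r_i)$.

Put $g_j=k_x-\phi_{x,2^{-j}}$ and $g=g_1+\dots+g_J$. If $2^{-j}\le r_i$, then $M_i[g_j]=1-v_i\ge c$. Otherwise, \eqref{eq:test} and \eqref{eq:bump} give
\[
|M_i[g_j]|\le C2^{j\nu}\sqrt{v_i}\le C(2^jr_i)^{\nu/2}\sqrt J ,
\]
and these terms sum over $j$ to at most $C\sqrt J$.

Under the probability weights $\beta_i/(v_i\Sigma_1)$, the mean of the $v_i$ is $\bar v$. So the groups with $v_i\ge t$ have total weight at least $t$. They satisfy $r_i\ge2^{-j_0}$, where $j_0$ depends only on $t$. Therefore
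\[
\Lambda[g]/\Sigma_1\ge ct(J-j_0)-C\sqrt J\ge1
\]
for some $J$ depending only on $t$. By \eqref{eq:two}, $R\ge c(t)>0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:bcm}(ii)]
Translate so that $x=0$, and let $\HH_0=\{g\in\HH:g(0)=0\}$. Below, $S$ ranges over the finite non-empty subsets of $D\setminus\{0\}$.

\emph{Step 1.} We show that, for $K$ large enough, no $g\in\HH_0$ satisfies
\begin{equation}\label{eq:sep}
M_S[g]\ge Kv_S-1\quad\text{for all }S.
\end{equation}
Suppose that $g$ does, for some $K>0$. In this step, no constant depends on $K$ or $g$. Singletons give $k(0,w)g(w)\ge Kv_{\{w\}}-1$. In particular $g\ge-C$ on $D$. To bound $K$, it is enough to bound $g$ from above at one fixed point $w\ne0$.

Work in the plane of the first two coordinate vectors $e_1,e_2$. Fix $1<\mu<\min(\nu,2)$ and put $\theta=(\mu-1)/2$. Let
\[
\Omega=\{\pm e_2,\ \pm e_2/2,\ \pm(e_1+e_2)\},\qquad z=re_1,\qquad w\in r\Omega,
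\]
with $r$ small. Write $\Delta f=f(w)-f(z)-\nabla f(z)\cdot(w-z)$. Since $\int|\omega|^{2\mu}F<\infty$, the function $g$ is of class $C^1$ and $\Delta Y=O(r^\mu)$ in $L^2$.

For $t=\pm r^{1+\theta}$, choose an orthonormal basis $(u,u')$ of the plane with $u'\cdot(w-z)=t$. Do this so that, as $r\to0$, $u'$ tends to the same unit normal to $(w-z)/r$ for both signs. As $w-z$ is not parallel to $z$, the ratio $u'\cdot z/r$ has a non-zero limit, common to both signs.

Take $S=\{z,z+\delta u,w\}$ and let $\delta\to0$. In the limit, $M_S$ is the predictor of $Y(0)$ from
\[
Y(z),\qquad\partial_uY(z),\qquad\partial_{u'}Y(z)+\Delta Y/t .
\]
The covariance matrix of $(Y(z),\nabla Y(z))$ is fixed and invertible, and $\Delta Y/t=O(r^\theta)$. So the covariance matrix of these three variables has a bounded inverse for small $r$. The coefficients $1$, $-u\cdot z$, $-u'\cdot z$ predict $Y(0)$ with $L^2$ error $o(r)$. The Kriging coefficients therefore differ from them by $o(r)$.

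In particular, the coefficient of $\Delta g$ in $M_S[g]$ has order $r^{-\theta}$ and changes sign with $t$. Using $M_S[g]\ge-1$ for both signs gives
\[
|\Delta g|\le Cr^\theta\big(1+|g(z)|+r|\nabla g(z)|\big).
\]
Let $T_r$ be the affine Taylor polynomial of $g$ at $re_1$ in the plane, and let $a_r=1+|T_r(0)|$. The last bound implies $|g-T_r|\le Cr^\theta(a_r+r|\nabla T_r|)$ on $r\Omega$. The set $\Omega$ is symmetric and spans the plane, so $\min_{r\Omega}T_r\le T_r(0)-cr|\nabla T_r|$. Since $g\ge-C$, this forces $r|\nabla T_r|\le Ca_r$ for small $r$. Hence
\[
|g-T_r|\le Cr^\theta a_r\quad\text{on }r\Omega .
\]

The points $\pm re_2/2$ belong to both $r\Omega$ and $(r/2)\Omega$. Averaging over them gives $|a_r-a_{r/2}|\le Cr^\theta(a_r+a_{r/2})$. Thus $a_r\le(1+Cr^\theta)a_{r/2}$ for $r\le r_0$, where $r_0$ is a small constant. Now $a_r\to1$ as $r\to0$, because $g$ is $C^1$ and $g(0)=0$. Iterating gives $a_{r_0}\le C$, so $g(r_0e_2)\le C$. This bounds $K$.

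\emph{Step 2.} Fix $K$ for which \eqref{eq:sep} has no solution. Let $q_S\in\HH_0$ represent the linear form $g\mapsto M_S[g]/v_S$ on $\HH_0$. We claim that $(0,K)$ lies in the closed convex hull of $\{(q_S,t):t\ge1/v_S\}$.

Otherwise, strict separation gives $g\in\HH_0$, $\lambda\ge0$ and $\delta>0$ with $M_S[g]/v_S+\lambda/v_S\ge\lambda K+\delta$ for all $S$. Then \eqref{eq:sep} holds for $g/\lambda$ if $\lambda>0$, and for $Kg/\delta$ if $\lambda=0$, a contradiction.

So, for every $\delta>0$, there are finitely many weights $\pi_S>0$ summing to one with
\[
\Big\|\sum_S\pi_Sq_S\Big\|<\delta,\qquad\sum_S\pi_S/v_S<K+1 .
\]
For large $m$, take as groups $\lceil m\pi_S/\beta(v_S)\rceil$ copies of each $S$. Perturb them slightly to make them disjoint; both $q_S$ and $v_S$ depend continuously on the points of $S$. Then $\bar v\ge1/(K+1)$, $Q\ge cm$ and $\|\sum_i\beta_iq_{X_i}\|\le m\delta$.

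Under the isometry $Y(z)\mapsto k_z$, the variable $Z_i/v_i$ in \eqref{eq:bcm} corresponds to $q_{X_i}$. Hence $R\le C(m^{-2}+\delta^2)$. Letting $\delta\to0$ and $m\to\infty$ gives the required sequence.
\end{proof}

\end{document}
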